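\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dv}{div}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp local decay for Schr\"odinger]{Sharp decay of local energy for the Schr\"odinger equation with trapping, under optimal flatness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Schr\"odinger equation outside an arbitrary obstacle in $\R^d$, we show that local decay like $t^{-\gamma}$, $\gamma\le d/2$, with a loss of $2k$ derivatives is equivalent to the bound $O(\lambda^{k/\gamma})$ for the truncated resolvent on the real axis. The metric need only approach the Euclidean one like $|x|^{-\beta}$, with $n$ derivatives. For $d\ge3$ the equivalence holds for all such metrics if and only if $n+\beta\ge (d+1)/2$.

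\smallskip\noindent{\sc R\'esum\'e.}
Nous caract\'erisons le taux de d\'ecroissance locale des solutions de l'\'equation de Schr\"odinger par la croissance de la r\'esolvante tronqu\'ee, sous une condition optimale de platitude \`a l'infini.
\end{abstract}
\maketitle

\section{Introduction}

Outside a non-trapping obstacle in $\R^d$, $d\ge3$, solutions of the Schr\"odinger equation decay locally like $t^{-d/2}$, as Tsutsumi proved in \cite{Ts}. When rays are trapped, the decay depends on the growth of the truncated resolvent. Following the approach of Burq for waves \cite{B1}, Burq and Ducomet \cite{BD} obtained a logarithmic rate without any assumption on the trapping, and the following result for weak trapping \cite[Theorem 5]{BD}.

\begin{theo}[Burq--Ducomet]\label{tBD}
Let $P$ be the Dirichlet realization of $-\varrho^{-1}\dv A\nabla$ outside a smooth obstacle, with $P=-\Delta$ outside a ball. Suppose that, for large $|\Rea z|$, its truncated resolvent continues across the real axis to a distance $c|z|^{-N}$ and is $O(|z|^N)$ there, where $N>0$. Then for $k>0$ and $s>d/2$,
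\[
\|\jb x^{-s}e^{-itP}(1-iP)^{-k}\jb x^{-s}\|\le C\max\bigl(t^{-d/2},(t^{-1}\log t)^{k/N}\bigr).
\]
\end{theo}

They also prove a smoothing estimate with rate $t^{-d/2+\epsilon}$ for $N<0$, and they suggest an extension to dilation analytic long range metrics.

For metrics satisfying symbol estimates of all orders, the low frequency and non-trapping problems are well understood. Bony and H\"afner \cite{BH} obtained the rate $t^{-d/2+\epsilon}$. Bouclet and Burq \cite{BB} obtained $t^{-d/2}$ for $s>[d/2]+2$, and Royer \cite{Ro} found the leading term. In dimension three, Oh, Pasqualotto and Tang \cite{OPT} derive pointwise decay from integrated local decay, with a loss of derivatives and additional conditions on the radial part of the metric. As for the logarithm, it can be removed for Hilbert space semigroups \cite{BT}, but it remains in the Tauberian theorems that apply to truncated evolutions \cite{St}.

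We remove the logarithm from Theorem~\ref{tBD} and prove that the resulting rate is \emph{equivalent} to the resolvent bound. We also find how flat the metric has to be at infinity for this to hold. The weights are those of the free equation, and no analyticity is needed.

We use Mourre's positive commutators \cite{Mo}, with the truncated dilations and the Nash estimate employed in \cite{BB}. Because of trapping, the commutator is positive only on average in time. We exploit this by analytic approximation, an idea used for resonances in \cite{CMR}. As in the abstract estimates of Hunziker, Sigal and Soffer \cite{HSS}, the resulting decay exponent is one unit below the regularity. To reach the threshold we gain a further half unit from a pseudoconformal estimate, of a kind related to those in \cite{RT,OPT}. The counterexample is built from chirped perturbations, as is the short time counterexample of Goldberg and Visan \cite{GV}.

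\section{Hypotheses and results}

Let $d\ge2$ and $a\ge1$. Let $\Theta\subset B(0,a)$ be any compact set, possibly empty, and $\Omega=\R^d\setminus\Theta$. The function $\varrho$ and the real symmetric matrix $A$ are measurable, bounded and uniformly positive. We assume, for an integer $n\ge1$ and some $\beta>0$, that they are $C^n$ for $|x|\ge a$ and that
\begin{equation}\label{flat}
|\partial^\alpha(\varrho-1)|+|\partial^\alpha(A-\mathrm{Id})|\le C|x|^{-\beta-|\alpha|},\qquad |x|\ge a,\quad|\alpha|\le n.
\end{equation}
Let $P=-\varrho^{-1}\dv A\nabla$ be the self-adjoint operator in $\mathcal H=L^2(\Omega,\varrho\,dx)$ with form domain $H^1_0(\Omega)$. We assume that $P$ has no eigenvalue. This is necessary for decay, and it is automatic for smooth coefficients and connected $\Omega$, see \cite{KT}.

We write $U(t)=e^{-itP}$, and $\one_r$ for the indicator function of $B(0,r)$. For a fixed sufficiently large $R_0$, put
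\[
m(\lambda)=\limsup_{z\to\lambda,\ z\notin\R}\|\one_{R_0}(P-z)^{-1}\one_{R_0}\|,\qquad
D_{s,k}(t)=\|\jb x^{-s}U(t)(1+P)^{-k}\jb x^{-s}\|.
\]
When the limiting absorption principle holds, $m(\lambda)$ is the norm of the truncated outgoing resolvent. For $k<0$, $D_{s,k}$ is the norm of the corresponding sesquilinear form. Our main result is the following.

\begin{theo}\label{tmain}
Assume $n+\beta\ge(d+1)/2$, with strict inequality if $d=2$. Let $k\ge0$, $0<\gamma\le d/2$ and $s\ge\gamma$, with $s>\gamma$ if $\gamma=d/2$. The following are equivalent.
\begin{itemize}
\item[(i)] $m(\lambda)=O(\lambda^{k/\gamma})$ as $\lambda\to+\infty$.
\item[(ii)] $D_{s,k}(t)=O(t^{-\gamma})$ as $t\to+\infty$.
\item[(iii)] For every $r$, $\|\one_rU(t)(1+P)^{-k}\one_r\|=O(t^{-\gamma})$ as $t\to+\infty$.
\end{itemize}
\end{theo}

Thus $m(\lambda)=O(\lambda^N)$ with $N>0$ gives the rate $t^{-\min(d/2,k/N)}$. The case $N=0$ is not covered in \cite{BD}: it is exactly the condition for Tsutsumi's estimate to hold without loss of derivatives. The threshold $(d+1)/2$ cannot be lowered.

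\begin{theo}\label{tcounter}
Let $n\ge1$, $\beta>0$ and $\nu>n+\beta-\frac12$. There is a smooth radial $\varrho$ satisfying \eqref{flat} such that $P=-\varrho^{-1}\Delta$ on $\R^d$ has no eigenvalue, $m(\lambda)=O(\lambda^{-1/2})$, and
\[
\limsup_{t\to+\infty}t^\nu\|\one_1U(t)(1+P)^{-k}\one_1\|=\infty\qquad\text{for every }k\ge0.
\]
\end{theo}

The standing hypothesis of \cite{BD} is \eqref{flat} with $n=1$. Under it, for $d\ge3$, the assumption that $P=-\Delta$ near infinity can therefore be dropped exactly when $\beta\ge(d-1)/2$. The only case that the two theorems leave undecided is $(d,n,\beta)=(2,1,\frac12)$.

Theorem~\ref{tmain} follows from upper and lower bounds which are valid for any growth of $m$. We consider two choices of an exponent $\nu>0$ and a function $W$:
\begin{itemize}
\item[(a)] $\nu<n+\beta-1$, and $W(y)=e^{-cy}$ with $c>0$ small enough;
\item[(b)] $n+\beta>\frac32$, $\nu=n+\beta-\frac12$, and $W(y)=\jb y^{-\nu}$.
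\end{itemize}
Set $\nu_d=\min(\nu,d/2)$. Let $\rho_s(t)=t^{-\min(s,\nu_d)}$ if $s\ne\nu_d$, and $\rho_s(t)=t^{-s}\log(1+t)$ if $s=\nu_d$.

\begin{theo}\label{tupper}
In both cases, for $s>0$, $k\ge-\frac12\min(s,\nu)$ and $\lambda_0\ge1$, there is $C$ such that
\[
D_{s,k}(t)\le C\rho_s(t)+C\sup_{\lambda\ge\lambda_0}\lambda^{-k}W\bigl(t/m(\lambda)\bigr),\qquad t\ge1.
\]
\end{theo}

\begin{theo}\label{tlower}
Let $n+\beta>\frac32$, $k\ge0$ and $\epsilon>0$. There are $r$ and $C$ such that
\[
\|\one_rU(t)(1+P)^{-k}\one_r\|\ge(1-\epsilon)\lambda^{-k}
\qquad\text{whenever }\lambda\ge C,\ t\ge1,\ m(\lambda)\ge Ct.
\]
\end{theo}

These bounds also identify the constant in the logarithmic decay of \cite[Theorems 4 and 7]{BD}.

\begin{coro}\label{clog}
Let $n+\beta>\frac32$, $k>0$ and $S=\limsup_{\lambda\to\infty}\lambda^{-1/2}\log^+m(\lambda)$. Then
\[
\lim_{r\to\infty}\ \limsup_{t\to\infty}\ (\log t)^{2k}\|\one_rU(t)(1+P)^{-k}\one_r\|=S^{2k}.
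\]
\end{coro}

By \cite{B1,B2}, $S$ is finite when $\Omega$ is smooth and connected and the coefficients are smooth, and Euclidean or dilation analytic near infinity.

\begin{rem}
Suppose that $m(\lambda)=O(\lambda^N)$ with $N<0$, and that $n+\beta>d/2+1$. Case (a) gives $D_{s,-d/4}(t)\le Ct^{-d/2}$ for $s>d/2$, with an extra logarithm for $s=d/2$. One thus gains $d/2$ derivatives for every $N<0$. In \cite[(3.2)]{BD} the gain is less than $d/2-(1+2N)$ derivatives, at the rate $t^{-d/2+\epsilon}$.
\end{rem}

\begin{rem}
The conditions on $s$ in Theorem~\ref{tmain} are necessary for $P=-\Delta$ on $\R^d$. This follows by restricting the explicit kernel to $|x|,|y|\le c\sqrt t$.
\end{rem}

\section{From estimates on balls to weighted estimates}

In this section we state an estimate at one frequency, Proposition~\ref{plocal}, and deduce Theorem~\ref{tupper} from it. The parameter $h$ ranges over all of $(0,\infty)$.

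\subsection{Preliminaries}
We use three standard facts, with constants depending only on ellipticity. First, $\cos(y\sqrt P)$ propagates supports at finite speed \cite{Si}. Second, Nash's heat kernel bound \cite{Da} gives
\begin{equation}\label{nash}
\|(1+h^2P)^{-d}\|_{L^2\to L^\infty}\le Ch^{-d/2}.
\end{equation}
Third, for real bounded Lipschitz $\zeta$ and $u\in D(P)$, integration by parts gives
\begin{equation}\label{cacc}
\|\zeta h\nabla u\|^2\le C\|\zeta u\|\,\|\zeta h^2Pu\|+C\|h(\nabla\zeta)u\|^2 .
\end{equation}

\begin{lem}\label{lweight}
Let $F$ be even and bounded with all its derivatives. For $p\in\R$ and $R\ge h$, the operator $\jb{x/R}^pF(h\sqrt P)\jb{x/R}^{-p}$ is bounded uniformly in $h$ and $R$. If $F$ also has compact support and $R\ge\max(r,h)$, then
\begin{equation}\label{small}
\|\jb{x/R}^pF(h\sqrt P)\one_r\|\le C\min(1,r/h)^{d/2}.
\end{equation}
\end{lem}

\begin{proof}
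Write $F=\sum_{l\ge0}F_l$, with $F_l$ even, $\widehat F_l$ supported in $[-2^l,2^l]$, and $\|F_l\|_\infty\le C_j2^{-lj}$ for all $j$. The operator $F_l(h\sqrt P)$ moves supports by at most $C2^lR$. Decomposing into shells of that width, we bound its weighted norm by $C2^{l|p|}\|F_l\|_\infty$. This proves the first assertion, and \eqref{small} for $r\ge h$.

For $r\le h$, write $F=F^aF^b$. Here $F^a\in C_0^\infty$, and $F^b$ is an even Schwartz function with compactly supported Fourier transform. Then $F^b(h\sqrt P)\one_r$ has range in $L^2(B(0,Ch))$, and its norm is $O((r/h)^{d/2})$ by the dual of \eqref{nash}. Apply the first assertion to $F^a$.
\end{proof}

\subsection{Escape times}
We compute commutators in $L^2(\Omega,dx)$, identified with $\mathcal H$ by $u\mapsto\varrho^{1/2}u$. Then $(1+h^2P)^{-1}$ becomes
\[
G=\varrho^{1/2}Q\varrho^{1/2},\qquad Q=(\varrho-h^2\dv A\nabla)^{-1}.
\]
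Fix a real $f\in C_0^\infty(\R)$ equal to $1/y-1$ near $[\frac15,\frac45]$, and put $H=f(G)$. This bounded operator coincides with $h^2P$ on the spectral subspace $\frac14\le h^2P\le4$.

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $r\ge a$ let $X_r=\psi(|x|/r)x$. If $X$ is such a field, or a difference of two of them, set $Z_X=X\cdot\nabla+\frac12\dv X$. For an operator $B$, let $B(\sigma)=e^{-\sigma Z_X}Be^{\sigma Z_X}$, and let $B',B^{(j)}$ be its derivatives at $\sigma=0$.

Changing variables along the flow of $X$ shows that $G(\sigma)$ is $C^1$ in norm. The derivative of the form $\int A\nabla u\cdot\nabla\bar u$ is
\begin{equation}\label{form}
\Rea\int 2A\,(DX)\nabla u\cdot\nabla\bar u-(X\cdot\nabla A)\nabla u\cdot\nabla\bar u+u\,A\nabla(\dv X)\cdot\nabla\bar u .
\end{equation}
Smooth functions of $G$ are differentiated by the formulas
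\begin{equation}\label{duh}
f(G)=\frac1{2\pi}\int\hat f(y)e^{iyG}dy,\qquad (e^{iyG})'=i\int_0^ye^{i(y-y')G}G'e^{iy'G}dy'.
\end{equation}
In particular $H'$ is linear in $X$. For $X=X_r$ we put $\mathcal C_r(u)=\jb{H'\varrho^{1/2}u,\varrho^{1/2}u}$.

Let $I\subset[\frac14,4]$ be a compact interval, and let $\Sigma_h$ be the set of unit vectors in the range of $\one_I(h^2P)$.

\begin{lem}\label{lcomm}
For $h>0$, $r\ge a$ and $u\in\Sigma_h$,
\[
\mathcal C_r(u)\ge2h^2\int_{|x|>2r}A\nabla u\cdot\nabla\bar u-Cr^{-\beta}-C\frac hr\|\one_{2r}u\|\,\|\one_{2r}h\nabla u\| ,
\]
with $C$ independent of $I$.
\end{lem}

\begin{proof}
Let $v=\varrho^{1/2}u$. The function $(1+f(y))y-1$ is a product of two smooth functions vanishing on $[\frac15,\frac45]$. Differentiating this function of $G$ gives $\jb{H'v,v}=-\jb{G'G^{-1}v,G^{-1}v}$. We have $Q\varrho^{1/2}G^{-1}v=u$ and $X_r\cdot\nabla\varrho=O(r^{-\beta})$. Hence $\mathcal C_r(u)$ equals $h^2$ times \eqref{form}, up to $O(r^{-\beta})$.

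The matrix $DX_r$ is symmetric, nonnegative and bounded. It vanishes for $|x|\le r$ and is the identity for $|x|\ge2r$. Also $|\nabla\dv X_r|\le Cr^{-1}\one_{2r}$. The lemma follows from \eqref{flat}.
\end{proof}

Given $c_0>0$, we call $T_h$ an \emph{escape time} if there is $r\ge a$ with $hr\le T_h$ such that
\begin{equation}\label{escape}
\frac1T\int_0^T\mathcal C_r(U(t)u)\,dt\ge c_0\qquad\text{for all }T\ge T_h,\ u\in\Sigma_h.
\end{equation}

\begin{lem}\label{lescape}
Let $c_0=\frac18$, $0<h_0\le1$ and $M_h=\sup_{h^2\lambda\in I}m(\lambda)$. For some $C$, the number $C(h+M_h)$ is an escape time if $h\le1$ and $M_h<\infty$, and $Ch^2$ is one if $h\ge h_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lcomm} there is $r_0\ge a$ such that, for $r\ge r_0$,
\begin{equation}\label{c38}
\mathcal C_r(u)\ge\tfrac38-C\bigl(1+\tfrac hr\|\one_{2r}u\|\bigr)\|\one_{2r}h\nabla u\|.
\end{equation}
The requirement on $R_0$ is that $R_0\ge3r_0$.

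Since $d\ge2$, there are functions $\zeta\in C_0^\infty(\R^d;[0,1])$ of arbitrarily small $H^1$ norm which equal $1$ on some ball $B(0,2\delta)$, $\delta\le1$. Take $r=\delta h$. By \eqref{nash}, $\frac hr\|\one_{2r}u\|\le C\delta^{d/2-1}\le C$. By \eqref{nash} and \eqref{cacc} applied to $\zeta(x/h)$, we have $\|\one_{2r}h\nabla u\|^2\le C\|\zeta\|_{H^1}$. For a suitable $\zeta$ we obtain $\mathcal C_r(u)\ge\frac14$ whenever $h\ge h_1:=r_0/\delta$. So $h^2$ is an escape time for these $h$.

For $h\le h_1$ take $r=r_0$. Then \eqref{c38} and \eqref{cacc} give $\mathcal C_r(u)\ge\frac14-C\|\one_{R_0}u\|^2$. By Stone's formula, $\|\one_{R_0}\one_J(P)\|^2\le M_h|J|/\pi$ for intervals $J\subset h^{-2}I$. By Kato's characterization of smooth operators \cite{Ka}, this implies
\[
\int_\R\|\one_{R_0}U(t)u\|^2dt\le2M_h,
\]
which proves the first assertion.

Finally, let $J=[1/(4h_1^2),4/h_0^2]$. The operator $K=\one_J(P)\one_{R_0}\one_J(P)$ is compact and $P$ has no eigenvalue. Hence $\|T^{-1}\int_0^TU(-t)KU(t)dt\|\to0$ by the RAGE theorem \cite[Section 5.4]{CFKS}. This gives a common escape time for $h_0\le h\le h_1$.
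\end{proof}

\begin{prop}\label{plocal}
Let $T_h$ be an escape time, and let $\phi$ be smooth and supported in the interior of $I$. Let $R\ge\max(1,h)$, $t\ge0$ and $\Lambda=t/(hR)$. In cases {\rm(a)} and {\rm(b)}, for every $j$,
\begin{equation}\label{local}
\|\one_RU(t)\phi(h^2P)\one_R\|\le C\bigl(\jb\Lambda^{-j}+R^{-\beta}\jb\Lambda^{-\nu}+W(t/T_h)\bigr).
\end{equation}
The last term can be omitted if $hR\ge T_h$. The constants do not depend on $h,T_h,R,t$. They are uniform for bounded families of $\phi$ with fixed support.
\end{prop}

The proof occupies Sections~\ref{sa} and~\ref{sb}.

\subsection{Proof of Theorem~\ref{tupper}}\label{ssum}
Take $I=[\frac14,4]$ and a partition $1=\sum_h\phi(h^2\lambda)$ of $(0,\infty)$, where $h^2$ runs through a geometric progression of ratio $2$. Let $\chi$ be smooth, supported in the interior of $I$, and equal to $1$ on the support of $\phi$, with $0\le\chi\le1$. Fix $h_0=(4\lambda_0)^{-1/2}$. Sums over $r,r'$ run over the powers of two that are at least $1$.

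\subsubsection{High frequencies}
For $h\le h_0$ we have $(1+P)^{-k}\phi(h^2P)=h^{2k}\phi_h(h^2P)$, with $(\phi_h)$ a bounded family. Decompose the weights dyadically and apply \eqref{local} with $R$ the larger of the two radii. This gives
\begin{align*}
\|\jb x^{-s}U(t)\phi_h(h^2P)\jb x^{-s}\|
&\le C\sum_rr^{-s}\Bigl(\jb{\tfrac t{hr}}^{-j}+r^{-\beta}\jb{\tfrac t{hr}}^{-\nu}+W(t/T_h)\Bigr)\\
&\le C(h/t)^{\min(s,\nu)}+CW(t/M_h),
\end{align*}
after decreasing $c$ in case (a). If $M_h=\infty$ the last bound is trivial. After multiplication by $h^{2k}$, it is dominated by the right side of the theorem, uniformly in $h$.

To sum, insert $\chi(h^2P)$ on both sides of $U(t)\phi_h(h^2P)$, and use the Cauchy--Schwarz inequality together with
\[
\sum_{h\le h_0}\|\jb x^s\chi(h^2P)u\|^2\le C\|\jb x^su\|^2 .
\]
This inequality follows from Lemma~\ref{lweight} for $F(\xi)=\sum_{h\le h_0}\pm\chi(h^2\xi^2)$, by averaging over the signs.

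\subsubsection{Low frequencies}
For $h>h_0$, $(1+P)^{-k}\phi(h^2P)=\phi_h(h^2P)$ with $(\phi_h)$ bounded. Let $r\le r'$ and $R=C(h+r')$, with $C$ so large that $hR\ge T_h$. Summing \eqref{local} over the radii $2^lR$, we may replace $\one_R$ there by $\jb{x/R}^{-p}$, for $p$ large. Together with \eqref{small} for $\chi(h^2P)$, this yields
\[
\|\one_rU(t)\phi_h(h^2P)\one_{r'}\|\le C
\begin{cases}
(r/h)^{\nu_d}\bigl(\jb{t/hr'}^{-j}+r'^{-\beta}(hr'/t)^{\nu_d}\bigr),&h\le r',\\[2pt]
(rr'/h^2)^{\nu_d}\bigl(\jb{t/h^2}^{-j}+h^{-\beta}(h^2/t)^{\nu_d}\bigr),&h\ge r'.
\end{cases}
\]
The sum over $h>h_0$ is at most $C(rr'/t)^{\nu_d}$, and the same holds with $r$ and $r'$ exchanged. The low frequency part of $U(t)(1+P)^{-k}$ is also bounded on $\mathcal H$. By Schur's test, its weighted norm is at most
\[
C\sup_r\sum_{r'}(rr')^{-s}\min(1,rr'/t)^{\nu_d}\le C\rho_s(t).
\]
This completes the proof.\qed

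\section{Proof of Proposition~\ref{plocal} in case (a)}\label{sa}

\subsection{An abstract estimate}

\begin{lem}\label{labs}
Let $Z$ be skew-adjoint, and let $\Pi$ be an orthogonal projection with $e^{\sigma Z}\Pi=\Pi$ for all $\sigma$. Let $H,\chi$ be commuting bounded self-adjoint operators with $0\le\chi\le1$. Let $F$ satisfy $\|F\|\le1$ and $F\chi=F$. Suppose that for $B=H,\chi,F$ the map $B(\sigma)=e^{-\sigma Z}Be^{\sigma Z}$ is smooth, with
\begin{equation}\label{reg}
\|B^{(j)}\|\le C_j\mu^{1-j}\quad\text{for all }j\ge1,
\end{equation}
where $0<\mu\le1$. Suppose also that, for some $T>0$,
\begin{equation}\label{avg}
\chi K\chi\ge c_0(\chi^2-\tfrac12),\qquad K=\frac1T\int_0^Te^{iyH}H'e^{-iyH}dy.
\end{equation}
Then for all integers $L,j\ge1$,
\[
\|\Pi Fe^{-iLTH}\Pi\|\le Ce^{-cL}+C_j'L(\mu T)^{-j}.
\]
The constants depend only on $c_0$ and on the constants in \eqref{reg}.
\end{lem}

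\begin{proof}
We may assume that $\mu T$ is large and that $L(\mu T)^{-j}$ is small. Let $\omega$ be real and even, with $\hat\omega\in C_0^\infty$ equal to $1$ near $0$. The function
\[
B_T(z)=\int T\omega(T(\sigma-z))B(\sigma)\,d\sigma
\]
is entire, and equals $e^{-zZ}B_T(0)e^{zZ}$ for real $z$. The kernel reproduces polynomials, so Taylor's formula gives
\[
B_T(0)=B+O(T^{-1}(\mu T)^{-j}),\qquad B_T(z)=B+zB'+O(T^{-1}(\mu T)^{-1})\quad(|z|\le1/T).
\]
Put $V(z)=\chi_T(z)e^{-iTH_T(z)}$. For $0<\theta\le1$, Duhamel's formula gives
\[
V(-i\theta/T)=e^{-iTH}\chi(1-\theta K)+O(\theta^2+(\mu T)^{-1}).
\]
By \eqref{avg}, for small $\theta$,
\[
\chi(1-\theta K)^2\chi\le(1-2\theta c_0)\chi^2+\theta c_0+C\theta^2\le1-\theta c_0+C\theta^2.
\]
We can therefore fix $\theta$ so that $\|V(-i\theta/T)\|\le e^{-c}$.

The entire function $\Pi F_T(z)V(z)^L\Pi$ is constant on $\R$, hence constant. Evaluating at $-i\theta/T$, we see that its norm is at most $Ce^{-cL}$. Its value at $0$ differs from $\Pi F(\chi e^{-iTH})^L\Pi=\Pi Fe^{-iLTH}\Pi$ by $O(L(\mu T)^{-j})$.
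\end{proof}

\subsection{Regularization of the coefficients}
We may assume that $\Lambda$ is large and $|\phi|\le1$. Let $\chi$ be as in Section~\ref{ssum}. For a small $\epsilon>0$ set
\[
R'=\Lambda^{1-\epsilon}R,\qquad\mu=\Lambda^{\epsilon}h/R'\le\Lambda^{2\epsilon-1},\qquad\eta=\mu^nR'^{-\beta}.
\]
Then, with $C$ independent of $\epsilon$,
\begin{equation}\label{teta}
h^{-2}t\,\eta\le R^{-\beta}\Lambda^{1-n-\beta+C\epsilon}.
\end{equation}
Take $\omega\in C_0^\infty(B(0,1))$ real, of integral one, with vanishing moments of orders $1,\dots,n-1$. For $b=\varrho$ or $b=A$ put
\[
b^\sharp(x)=b(x)+\psi(2|x|/R')\int\bigl(b(x+\mu|x|y)-b(x)\bigr)\omega(y)\,dy.
\]
Taylor's formula in the variable $\mu y$ gives
\begin{equation}\label{moll}
|\partial^\alpha(b-b^\sharp)|\le C\mu^{n-|\alpha|}|x|^{-\beta-|\alpha|}\one_{|x|\ge R'/2},\qquad|\alpha|\le n.
\end{equation}
Putting all derivatives but one on the kernel, we also get $|\partial^\alpha b^\sharp|\le C_\alpha\mu^{1-|\alpha|}|x|^{-|\alpha|}$ for $|x|\ge R'$ and $|\alpha|\ge1$.

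We mark with $\sharp$ the objects built from these coefficients, and use $Z=Z_{X_{R'}}$. Give $H_0^1$ the norm $\|u\|_{H^1_h}=\|u\|+\|h\nabla u\|$. Since $h\le R'$, the $j$-th derivative in $\sigma$ of the form of $(Q^\sharp)^{-1}$ is $O(\mu^{1-j})$ on this space. Thus $G^\sharp$ satisfies \eqref{reg}. By \eqref{duh}, so do $H^\sharp$, $\chi(h^2P^\sharp)$ and $\phi(h^2P^\sharp)$.

In the same way \eqref{moll} gives $\|H-H^\sharp\|\le C\eta$ and $\|H'-H^{\sharp\prime}\|\le CR'^{-\beta}$. For smooth $\varphi$ supported in $I$ it also gives
\begin{equation}\label{pert}
\|U(t')\varphi(h^2P)-U^\sharp(t')\varphi(h^2P^\sharp)\|_{L^2\to H^1_h}\le C(1+h^{-2}|t'|)\eta.
\end{equation}
To obtain the $H_h^1$ norm here, factor out $(1+h^2P)^{-1}=Q\varrho$.

\subsection{End of the proof}
Let $r$ be as in \eqref{escape} and $X=X_r-X_{R'}$. For $u\in\Sigma_h$ and $v(t')=\varrho^{1/2}U(t')u$ we have $\|Z_Xv\|\le C(r+R')/h$, and
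\[
\mathcal C_r(U(t')u)-\mathcal C_{R'}(U(t')u)=h^2\frac d{dt'}\jb{-iZ_Xv,v}.
\]
So the averages of $\mathcal C_r$ and $\mathcal C_{R'}$ over $[0,T]$ differ by at most $Ch(r+R')/T$. The average of $\mathcal C_{R'}$ is therefore at least $c_0/2$ when $T\ge T_1:=C_1(T_h+hR')$, with $C_1$ large.

Suppose $t\ge T_1$. Let $L=[t/T_1]\le\Lambda^\epsilon$ and $T=t/L$. The quantities $h^{-2}t\eta$ and $R'^{-\beta}$ tend to zero as $\Lambda\to\infty$. Hence $H^\sharp$ and $\chi(h^2P^\sharp)$ satisfy \eqref{avg}, with constant $c_0/2$ and time $T/h^2$. Moreover $\mu T/h^2\ge\Lambda^\epsilon$. Lemma~\ref{labs} with $\Pi=\one_{R'}$ gives, for every $j$,
\begin{equation}\label{sharpdecay}
\|\one_RU^\sharp(t)\phi(h^2P^\sharp)\one_R\|\le Ce^{-ct/T_1}+C_j\Lambda^{-j}\le Ce^{-c't/T_h}+C_j'\Lambda^{-j}.
\end{equation}
For $t\le T_1$ the first inequality is trivial. Now \eqref{teta} and \eqref{pert} give \eqref{local} in case (a), if $\epsilon$ is small. When $hR\ge T_h$ we have $t/T_h\ge\Lambda$, and the exponential is absorbed in $\jb\Lambda^{-j}$.\qed

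\section{The optimal exponent. Proof of Proposition~\ref{plocal} in case (b)}\label{sb}

We must improve on \eqref{pert} by a factor $\Lambda^{-1/2}$. The Duhamel integral pairs a wave leaving the origin with a wave returning to it. We shall show that the two interact only during a fraction $\Lambda^{-1/2}$ of the time.

If $hR<T_h$, we replace $R$ by $T_h/h$, which produces the term $W(t/T_h)$. So we assume $hR\ge T_h$. At the cost of a constant, we may also assume that $R$ and $\Lambda$ are large.

Rescale lengths by $R$ and time by $hR$, put $\hbar=h/R\le1$, and keep the notation $P,\varrho,A$. The time $t$ becomes $\Lambda$. Condition \eqref{flat} now holds for $|x|\ge\frac14$, with the small constant $\delta=CR^{-\beta}$. In this section a \emph{wave} is a function
\[
u(\tau)=u_\varphi(\tau)=e^{-i\tau\hbar P}\varphi(\hbar^2P)\one_1u_0,\qquad\|u_0\|\le1,
\]
where $\varphi$ is smooth and supported in a fixed compact subset of the interior of $I$. The estimates for waves are uniform on bounded families of $\varphi$. By linearity, their constants are bounded by a $C^j$ norm of $\varphi$.

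Let $\beta'=\min(\beta,\frac12)$. Fix $\kappa>\frac12$ with $\kappa<n+\beta-1$ and $2\kappa-1\le\beta'$; in particular $\kappa\le\frac34$. Waves satisfy
\begin{equation}\label{moments}
\|\jb x^pu(\tau)\|+\|\jb x^p\hbar\nabla u(\tau)\|\le C_p\tau^p,\qquad\tau\ge1,\quad p\ge-\kappa.
\end{equation}
Indeed, case (a) gives $\|\one_ru(\tau)\|\le C(r/\tau)^{\nu'}$ for $r\ge1$ and some $\nu'>\kappa$. This bounds the first term when $p<0$. For $p\ge0$, write $u(\tau)=F(\tau\sqrt P)\one_1u_0$, where $F$ has uniformly bounded derivatives, and use Lemma~\ref{lweight}. The gradient is bounded by \eqref{cacc}.

\subsection{A phase function}
Let $g$ be the metric with inverse $\varrho^{-1}A$. To a real function $\Phi$ we associate
\[
Y=\varrho^{-1}A\nabla\Phi\cdot\nabla,\qquad q=\varrho^{-1}\dv(A\nabla\Phi),\qquad\Xi=Y\Phi-4\Phi .
\]

\begin{lem}\label{lphase}
There is a smooth $\Phi$, vanishing for $|x|\le1$, with the following properties, all uniform in $R$. We have $\Phi=|x|^2(1+o(1))$ at infinity, and $|\partial^\alpha\Phi|\le C\jb x^{2-|\alpha|}$ for $|\alpha|\le2$. Outside a fixed ball, $\nabla_g^2\Phi\ge\frac32g$. Finally, $q=q_1+q_2$ with
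\[
|\nabla q_1|+|q_2|+\jb x^{-1}|\nabla\Xi|+\jb x^{-2}|\Xi|\le C\jb x^{-\kappa}.
\]
\end{lem}

\begin{proof}
If $n=1$, then $\beta>\kappa$, and we take $\Phi=\psi(|x|)|x|^2$ and $q_1=2d$.

Let $n\ge2$. We first solve the eikonal equation (compare \cite{CS}). Modify $g$ in $B(0,\frac12)$ so that it is Euclidean near $0$ and satisfies \eqref{flat} everywhere, with constant $C\delta$. Along a unit speed geodesic $x(l)$ issuing from $0$ we have $(|x|^2)''\ge1$. Hence $|x(l)|\ge l/2$, and the curvature operator $\mathcal R$ along the geodesic is $O(\delta\jb l^{-2-\beta'})$.

Let $J$ be the Jacobi matrix with $J(0)=0$ and $J'(0)=\mathrm{Id}$. Then $V=lJ'J^{-1}-\mathrm{Id}$ vanishes near $l=0$ and solves $(lV)'=-V^2-l^2\mathcal R$. A continuity argument gives $|V|\le C\delta\jb l^{-\beta'}$ for all $l$, so there are no conjugate points. Thus $\exp_0$ is a proper local $C^1$ diffeomorphism, hence a global one. By Gauss's lemma, $\Phi_0=d_g(0,\cdot)^2$ is $C^2$, with Hessian $2(\mathrm{Id}+V)$. Therefore
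\[
g^{jk}\partial_j\Phi_0\partial_k\Phi_0=4\Phi_0,\qquad\partial^2(\Phi_0-|x|^2)=O(\jb x^{-\beta'}).
\]

Put $\ell=\jb x^{1-\kappa}$ and $\Phi(x)=\psi(|x|)\int\Phi_0(x+\ell y)\omega_0(y)dy$, where $\omega_0\ge0$ is an even mollifier. For large $|x|$,
\[
\partial\Phi(x)=\partial\Phi_0(x)+O(\ell),\qquad\partial^2\Phi(x)=\int(\partial^2\Phi_0)(x+\ell y)\omega_0(y)dy+O(|x|^{-\kappa}).
\]
Differentiate the eikonal equation, evaluate it at $x+\ell y$, and average in $y$. In the resulting identity, replace $g$, $\partial g$, $\partial\Phi_0$ by $g(x)$, $\partial g(x)$, $\partial\Phi(x)$. Then replace the average of $\partial^2\Phi_0$ by $\partial^2\Phi(x)$. Each replacement costs $O(\ell)$, so $\nabla\Xi=O(\ell)$. The bound on $\Xi$ follows by integration.

The average of $|x+\ell y|^2$ is $|x|^2+c\ell^2$. For $\Phi_0-|x|^2$, we put the third derivative on the kernel. This gives $\partial^3\Phi=O(\ell^{-1}|x|^{-\beta'})=O(|x|^{-\kappa})$, and we can take $q_1=q$.
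\end{proof}

\subsection{The pseudoconformal estimate}

\begin{lem}\label{lconf}
Let $u$ be a wave and $\tilde u=e^{-i\Phi/(4\tau\hbar)}u$. For every $\theta<\kappa$ and $\tau\ge1$,
\[
\|\hbar\nabla\tilde u\|+\|\hbar\partial_\tau\tilde u\|+\bigl\|\one_{|x|/\tau\notin[1/2,6]}(|u|+|\hbar\nabla u|)\bigr\|\le C\tau^{-\theta}.
\]
\end{lem}

\begin{proof}
Let $v=Y\Phi/(16\tau^2)$, and note that $u_1=\hbar^2Pu$ is again a wave. Direct computation gives
\begin{align}
\hbar^2P\tilde u&=z+\frac{i\hbar}{2\tau}\Bigl(Y+\frac q2\Bigr)\tilde u,\qquad z=\tilde u_1-v\tilde u,\label{ell}\\
\partial_\tau\tilde u&=-i\hbar P\tilde u-\frac1{2\tau}\Bigl(Y+\frac q2\Bigr)\tilde u-\frac{i\,\Xi}{16\tau^2\hbar}\tilde u.\label{evol}
\end{align}

Suppose that $\|\hbar\nabla\tilde u\|\le C\tau^{-\theta}$ for all waves, for some $\theta\in[0,\kappa)$. By \eqref{moments} this is true for $\theta=0$. Let $\theta'<\theta$. H\"older's inequality and \eqref{moments} give $\|\jb{x/\tau}^2\hbar\nabla\tilde u\|\le C\tau^{-\theta'}$. So $\hbar\nabla z$ and $\hbar^2P\tilde u-z$ are $O(\tau^{-\theta'})$ in $L^2$. Pair \eqref{ell} with $\hbar^2P\tilde u$, and integrate by parts in the term containing $z$. We get
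\begin{equation}\label{second}
\|\hbar^2P\tilde u\|+\|z\|\le C\tau^{-\theta'}.
\end{equation}

Let $\mathcal E=\hbar^2\jb{P\tilde u,\tilde u}$. We compute $\mathcal E'=2\hbar^2\Rea\jb{P\tilde u,\partial_\tau\tilde u}$ from \eqref{evol} and Rellich's identity
\[
\Rea\jb{P\tilde u,Y\tilde u}=\int\Bigl(\nabla^2_g\Phi(\nabla_g\tilde u,\overline{\nabla_g\tilde u})-\frac q2|\nabla_g\tilde u|_g^2\Bigr)\varrho\,dx .
\]
The identity is valid because $Y$ is supported where the coefficients are $C^1$. We integrate by parts in the terms with $q_1$ and $\Xi$, but not in the term with $q_2$. By Lemma~\ref{lphase} and \eqref{moments},
\begin{align*}
\mathcal E'+\frac3{2\tau}\mathcal E
&\le\frac C\tau\int\jb x^{-\kappa}\bigl(|\hbar\nabla\tilde u|^2+\jb{x/\tau}|u|\,|\hbar\nabla\tilde u|+|u|\,|\hbar^2P\tilde u|\bigr)\\
&\le C\tau^{-1-\kappa}\bigl(\|\hbar\nabla\tilde u\|+\|\hbar^2P\tilde u\|\bigr)\le C\tau^{-1-\kappa-\theta'}.
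\end{align*}
Since $\mathcal E(1)\le C$ and $\kappa+\theta'<\frac32$, it follows that $\mathcal E\le C\tau^{-\kappa-\theta'}$. So $\theta$ may be replaced by any number below $(\kappa+\theta)/2$. Finitely many iterations reach any $\theta<\kappa$. The bound on $\hbar\partial_\tau\tilde u$ then follows from \eqref{evol} and \eqref{second}.

The bound on $z$ says that $u_{\lambda\varphi}=vu_\varphi+O(\tau^{-\theta}\|\varphi\|_{C^j})$ for some $j$. Iterate this relation with the functions $\lambda^{-l}\varphi$ on the set $v\le\frac18$, and with $\lambda^l\varphi$ on the set $v\ge8$. As $\frac14\le\lambda\le4$ on the support of $\varphi$, the norm of $u$ on these sets is at most $C\tau^{-\theta}\sum_l8^{-l}4^l(1+l)^j$. For large $\tau$ they contain the set $|x|/\tau\notin[\frac12,6]$.

Finally, we have
\begin{equation}\label{grad}
\hbar\nabla u=\frac{i\nabla\Phi}{4\tau}u+O_{L^2}(\tau^{-\theta}).
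\end{equation}
With H\"older's inequality and \eqref{moments}, this gives the same localization for $\hbar\nabla u$, with any smaller exponent.
\end{proof}

\subsection{A bilinear estimate}

\begin{lem}\label{lbil}
Let $0<\epsilon'<\kappa-\frac12$. Let $b\in C^n$ satisfy $|(\hbar\partial)^\alpha b|\le\Lambda^{\epsilon'}$ for $|\alpha|\le n$, and $|(\hbar\partial)^\alpha b|\le(\Lambda/|x|)^{n+\beta}$ for $|\alpha|=n$. If $u,w$ are waves and $|\alpha_1|,|\alpha_2|\le1$, then
\[
\Bigl|\int_0^\Lambda\!\!\int b\,(\hbar\partial)^{\alpha_1}u(\tau)\,(\hbar\partial)^{\alpha_2}w(\Lambda-\tau)\,dx\,d\tau\Bigr|\le C\Lambda^{1/2}.
\]
\end{lem}

\begin{proof}
Fix $\theta\in(\frac12+\epsilon',\kappa)$. If $|x|/\tau$ and $|x|/(\Lambda-\tau)$ both lie in $[\frac12,6]$, then $|x|$, $\tau$ and $\Lambda-\tau$ are all comparable to $\Lambda$. By Lemma~\ref{lconf} and \eqref{grad}, the integral therefore equals
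\[
\int\zeta(\tau/\Lambda)J_{\mathfrak ab}(\tau)\,d\tau+O(\Lambda^{1-\theta+\epsilon'}),\qquad J_c(\tau)=\int c(x)u(\tau)w(\Lambda-\tau)\,dx.
\]
Here $\zeta\in C_0^\infty((0,1))$, and $\mathfrak a$ is an \emph{amplitude}: it is supported where $|x|\asymp\Lambda$, and $|\mathfrak a|+\Lambda|\nabla\mathfrak a|\le C$. On the support of $\zeta(\tau/\Lambda)$ we have
\[
u(\tau)w(\Lambda-\tau)=e^{ip\Phi/\hbar}\tilde u(\tau)\tilde w(\Lambda-\tau),\qquad p(\tau)=\frac{\Lambda}{4\tau(\Lambda-\tau)}\asymp\frac1\Lambda .
\]

Since $Y\Phi=4\Phi+\Xi$, we have $|\nabla\Phi|\asymp\Lambda$ on the support of $\mathfrak a$. One integration by parts in $x$ gives
\[
J_{\mathfrak ac}=\frac i{p\Lambda}J_{\mathfrak a_1\cdot\hbar\nabla c}+O(\Lambda^{-\theta}\|c\|_\infty),\qquad\mathfrak a_1=\mathfrak a\,\frac{\Lambda\nabla\Phi}{|\nabla\Phi|^2},
\]
and $\mathfrak a_1$ is again an amplitude. After $n$ such steps only derivatives of order $n$ of $b$ remain. Hence
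\begin{equation}\label{Jb}
|J_{\mathfrak ab}(\tau)|\le C\qquad\text{for every amplitude }\mathfrak a.
\end{equation}
In particular the times $|2\tau-\Lambda|\le\Lambda^{1/2}$ contribute $O(\Lambda^{1/2})$.

For the other times let $\mathfrak a_2=\Lambda^2\mathfrak a/\Phi$, which is an amplitude. Lemma~\ref{lconf} gives
\[
\hbar J'_{\mathfrak a_2b}=i\Lambda^2p'J_{\mathfrak ab}+O(\Lambda^{\epsilon'-\theta}).
\]
The factor $\Lambda^2p'$ is $(2\tau-\Lambda)/\Lambda$ times a smooth positive function of $\tau/\Lambda$. Divide by it, integrate by parts in $\tau$, and use \eqref{Jb} for $\mathfrak a_2$. The contribution is $O(\hbar\Lambda^{1/2}+\Lambda^{1-\theta+\epsilon'}\log\Lambda)=O(\Lambda^{1/2})$.
\end{proof}

\subsection{End of the proof}
Let $f_1,f_2$ be unit vectors supported in $B(0,1)$. Put
\[
u(\tau)=e^{-i\tau\hbar P}\phi(\hbar^2P)f_1,\qquad w(\tau)=e^{-i\tau\hbar P}\chi(\hbar^2P)f_2,
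\]
and define $w^\sharp$ like $w$, with the rescaled operator $P^\sharp$. With $w^\sharp$ evaluated at $\Lambda-\tau$, we have
\begin{equation}\label{born}
\frac d{d\tau}\int\varrho\,u\,w^\sharp=-\frac i\hbar\int\Bigl((A-A^\sharp)\hbar\nabla u\cdot\hbar\nabla w^\sharp-(\varrho-\varrho^\sharp)\,u\,\hbar^2P^\sharp w^\sharp\Bigr).
\end{equation}
Both operators are real, so their functions are symmetric for the corresponding bilinear pairings. By \eqref{pert}, the integral $\int\varrho uw^\sharp$ equals $\int\varrho u(\Lambda)f_2+O(\eta)$ at $\tau=\Lambda$. By \eqref{pert} and \eqref{sharpdecay}, it is $O(\Lambda^{-j}+\eta)$ at $\tau=0$.

Note that $h^{-2}t=\Lambda/\hbar$, so \eqref{teta} gives $\eta\le R^{-\beta}\Lambda^{-\nu}$ for small $\epsilon$. Integrate \eqref{born} over $[0,\Lambda]$, and replace $w^\sharp$ and $P^\sharp w^\sharp$ by $w$ and $Pw$. By \eqref{pert} the error is at most
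\[
C(\Lambda\eta/\hbar)^2\le CR^{-\beta}\Lambda^{2-2n-2\beta+C\epsilon}\le CR^{-\beta}\Lambda^{-\nu},
\]
because $n+\beta>\frac32$.

Let $\eta_0=\hbar^nR^{-\beta}\Lambda^{-n-\beta}$. Since $\mu=\hbar\Lambda^{2\epsilon-1}$, estimate \eqref{moll} shows that $\varrho-\varrho^\sharp$ and the entries of $A-A^\sharp$, divided by $C\eta_0$, satisfy the hypotheses of Lemma~\ref{lbil} for small $\epsilon$. The remaining integral is thus at most $C\hbar^{-1}\eta_0\Lambda^{1/2}\le CR^{-\beta}\Lambda^{-\nu}$. We have proved
\[
\Bigl|\int\varrho\,u(\Lambda)f_2\Bigr|\le C(\Lambda^{-j}+R^{-\beta}\Lambda^{-\nu}),
\]
which is \eqref{local}.\qed

\section{Lower bounds. Proofs of Theorems~\ref{tlower} and~\ref{tmain}}

\subsection{Proof of Theorem~\ref{tlower}}
Let $\delta>0$ be small, $I=[1-\delta/8,1+\delta/8]$ and $h=\lambda^{-1/2}\le1$. Let $u\in\Sigma_h$. Pair $h^2Pu$ with $\zeta u$, where $0\le\zeta\le1$ vanishes on $B(0,2r)$, equals $1$ outside $B(0,3r)$, and $|\nabla\zeta|\le C/r$. We obtain
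\[
h^2\int_{|x|>2r}A\nabla u\cdot\nabla\bar u\ge\|(1-\one_{3r})u\|^2-\delta/8-C/r.
\]
By Lemma~\ref{lcomm} we can fix $r=r(\delta)$ so that $\mathcal C_r(u)\ge2\|(1-\one_{3r})u\|^2-\delta/2$.

Let $t\ge1$, and suppose that
\begin{equation}\label{leave}
\|(1-\one_{3r})u\|^2+\|(1-\one_{3r})U(t)u\|^2\ge2\delta\qquad\text{for all }u\in\Sigma_h.
\end{equation}
The set $\Sigma_h$ is invariant under the evolution. So the mean of $\|(1-\one_{3r})U(\cdot)u\|^2$ is at least $\delta$ on every interval of length $2t$, and at least $\delta/2$ on $[0,T]$ for $T\ge2t$. Thus $2t+r$ is an escape time, with $c_0=\delta/2$.

Choose $\phi=1$ near $1$. For $z$ near $\lambda$ in the upper half plane,
\[
(P-z)^{-1}=i\int_0^\infty e^{it'z}U(t')\phi(h^2P)\,dt'+O_\delta(h^2).
\]
Proposition~\ref{plocal} in case (b), where $\nu>1$, now gives $m(\lambda)\le C_\delta t$. The lower half plane is covered by taking adjoints.

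Consequently, if $m(\lambda)>C_\delta t$, some $u\in\Sigma_h$ violates \eqref{leave}. Fix an integer $l>k$, and put
\[
F(\xi)=\sin^{2l}(\pi\xi/2),\qquad B=h^{-2k}(1+P)^{-k}F(h\sqrt P).
\]
Then $\|B\|\le C_k$ and $Bu=u+O(\delta+h^2)$. Therefore
\[
|\jb{U(t)B\one_{3r}u,\one_{3r}U(t)u}|\ge1-C_k(\sqrt\delta+h^2).
\]
By finite speed of propagation, $\one_{3r}F(h\sqrt P)=\one_{3r}F(h\sqrt P)\one_{r'}$ with $r'=3r+Cl$. Since $|F|\le1$, the left side is at most $\lambda^k\|\one_{r'}U(t)(1+P)^{-k}\one_{r'}\|$. Taking $\delta$ small and $\lambda$ large proves the theorem.\qed

\subsection{Proof of Theorem~\ref{tmain}}
We are in case (b), with $\nu\ge d/2\ge\gamma$. Under (i),
\[
\lambda^{-k}W(t/m(\lambda))\le\lambda^{-k}(m(\lambda)/t)^\gamma\le Ct^{-\gamma}
\]
for large $\lambda$. Also $\rho_s(t)\le Ct^{-\gamma}$, so Theorem~\ref{tupper} gives (ii). Clearly (ii) implies (iii). Under (iii), Theorem~\ref{tlower} shows that for large $\lambda$ every $t\ge1$ with $Ct\le m(\lambda)$ satisfies $t^\gamma\le C'\lambda^k$. This is (i).\qed

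\subsection{Proof of Corollary~\ref{clog}}
If $0<S'<S$, there is a sequence $\lambda_j\to\infty$ with $m(\lambda_j)e^{-S'\sqrt{\lambda_j}}\to\infty$. Theorem~\ref{tlower} at the times $e^{S'\sqrt{\lambda_j}}$ shows that the limit is at least $S'^{2k}$.

Now let $S'>S$ and $\lambda_t=(\log t/S')^2$. Choose $\epsilon\in(0,1)$ with $S\sqrt{1+2\epsilon}<S'$. Let $0\le\Psi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $1+\epsilon$. The part $(1-\Psi)(P/\lambda_t)$ contributes at most $\lambda_t^{-k}$ to the norm.

To the part $\Psi(P/\lambda_t)$ we apply Section~\ref{ssum}, with $I=[\frac14,1+2\epsilon]$, $\phi=\Psi-\Psi(2\,\cdot)$ and $h^2=2^l/\lambda_t$, $l\ge0$. For large $\lambda_0$ and $t$, we have $m\le t^{1-\delta}$ on $[\lambda_0,(1+2\epsilon)\lambda_t]$, with some $\delta>0$. So this part decays like a negative power of $t$, and the limit is at most $S'^{2k}$.\qed

\section{Below the threshold. Proof of Theorem~\ref{tcounter}}

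Fix a smooth radial $f\ge0$, $f\neq0$, supported in $B(0,1)$. Fix $\phi\in C_0^\infty((\frac14,4))$ with $\phi(1)=1$. For densities $\varrho$ equal to $1$ on $B(0,1)$, put $\mathcal F(\varrho,t)=\jb{U(t)\phi(P)f,f}$.

\subsection{One oscillating shell}
Let $\varrho$ be smooth and radial, with $\varrho-1$ compactly supported, and let $u_z=(-\Delta-z\varrho)^{-1}f$. For large $r=|x|$ the outgoing solution is given by a Hankel function. Thus
\[
u_{\xi^2+i0}(x)=\alpha(\xi)r^{-(d-1)/2}e^{i\xi r}(1+O(1/r)),
\]
with $\alpha$ smooth for $\xi>0$. We claim that $\alpha(1)\ne0$. Otherwise $u_{1+i0}$ would vanish for $r\ge1$, by uniqueness for the radial equation. This would give $\int f\cos x_1\,dx=0$, which is false.

Set $\Gamma(\xi)=\xi^3\phi(\xi^2)\alpha(\xi)^2$ for $\xi>0$. For $0<\delta\le1$ and large $t$, let
\[
b(x)=\eta\Rea\bigl(e^{-ir^2/t}\,\overline{\Gamma(r/t)}\bigr),\qquad\eta=\delta t^{-n-\beta}.
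\]
This function is supported where $r\asymp t$, and $|\partial^{\alpha'} b|\le C\delta|x|^{-\beta-|\alpha'|}$ for $|\alpha'|\le n$, uniformly in $t$.

The derivative of $\int f(-\Delta-z(\varrho+\sigma b))^{-1}f$ at $\sigma=0$ is $z\int bu_z^2$. Differentiate the Helffer--Sj\"ostrand formula and pass to boundary values. For a constant $c_d\ne0$ we get
\[
\partial_\sigma\mathcal F(\varrho+\sigma b,t)|_{\sigma=0}
=c_d\iint_{r,\xi>0} b(r)e^{-it\xi^2}\xi^3\phi(\xi^2)\bigl(\alpha^2e^{2i\xi r}-\bar\alpha^2e^{-2i\xi r}\bigr)\,d\xi\,dr+O(\eta).
\]
By stationary phase, the $\xi$ integral is $\sqrt{\pi/t}\,e^{-i\pi/4}e^{ir^2/t}\Gamma(r/t)+O(t^{-3/2})$. The derivative therefore has modulus at least $c\eta t^{1/2}$ for large $t$.

On the other hand, write the evolution as in Section~3.2, with $h=1$. Duhamel's formula gives $|\partial_\sigma^j\mathcal F|\le C_j(\eta t)^j\le C_jt^{-\beta j}$ for $|\sigma|\le1$. Every $F\in C^j([-1,1])$ satisfies $|F'(0)|\le C_j(\sup|F|+\sup|F^{(j)}|)$. Taking $j$ large, we conclude that for all large $t$
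\begin{equation}\label{echo}
\max_{|\sigma|\le1}|\mathcal F(\varrho+\sigma b,t)|\ge c\,\delta\,t^{1/2-n-\beta}.
\end{equation}

\subsection{Superposition}
Starting from $\varrho=1$, we add such shells one at a time, with disjoint supports. At step $j$ we first choose $\delta$ so small that two conditions hold for any large $t$. The new shell must satisfy \eqref{flat} with constant $2^{-j}\delta_0$. It must also change each $\mathcal F(\cdot,t_i)$, $i<j$, by at most $2^{-j}t_i^{-\nu}$. The latter is possible because $\mathcal F$ is continuous in $\varrho\in L^\infty$. Then \eqref{echo} provides $t_j\ge j$ and $\sigma$ for which $|\mathcal F(\cdot,t_j)|\ge jt_j^{-\nu}$.

The limit $\varrho$ is smooth, satisfies \eqref{flat}, and $|\mathcal F(\varrho,t_j)|\ge(j-1)t_j^{-\nu}$. Now $U(t)\phi(P)$ is the convolution in time of $U(t)(1+P)^{-k}$ with a Schwartz function. Negative times correspond to adjoints. Hence $\|\one_1U(t)(1+P)^{-k}\one_1\|$ cannot be $O(t^{-\nu})$.

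\subsection{The resolvent}
Since $\varrho'(r)$ is integrable, the separated radial equations have no square integrable solution at positive energy. So $P$ has no eigenvalue.

The resolvent bound is the classical Morawetz estimate. Let $\beta'=\min(\beta,\frac12)$, $\varpi=\jb x^{-1-\beta'}$ and $F=\jb x-\frac12\jb x^{1-\beta'}$. Then $\partial^2F\ge c\varpi$ and $|\Delta^2F|\le C\varpi$. Let $(-\Delta-z\varrho)u=v$, where $z=\lambda+i\epsilon$, $0<|\epsilon|\le1\le\lambda$.

Pairing the equation with $u$ gives $|\epsilon|\,\|u\|\,\|u\|_{H^1}\le C\sqrt\lambda\int|vu|$. Pairing it with $\nabla F\cdot\nabla u+\frac12(\Delta F)u$ and with $\varpi u$ then gives
\[
\int\varpi(|\nabla u|^2+\lambda|u|^2)\le C(1+\delta_0\lambda)\int\varpi|u|^2+C\int|v|\bigl(|\nabla u|+\sqrt\lambda|u|\bigr).
\]
For $\delta_0$ small and $\lambda$ large, the first term on the right is absorbed. Hence $m(\lambda)=O(\lambda^{-1/2})$.\qed

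\end{document}
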